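\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wh}{\mathit{Wh}}

\begin{document}

\title[Once-punctured tori and Seifert fillings]{Once-punctured tori, Seifert fillings and the Whitehead link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boyer, Gordon and Zhang. Suppose that a hyperbolic knot manifold $M$ contains an essential once-punctured torus of slope $\beta$ and that $M(\alpha)$ is Seifert fibred. Their theorem says that $\Delta(\alpha,\beta)\le 5$ and lists the triples $(M;\alpha,\beta)$ with $\Delta(\alpha,\beta)\ge 4$. By examining one genus two surface in a cyclic cover of $M(\alpha)$, we show that $\Delta(\alpha,\beta)\ge 4$ forces $M$ to be a Dehn filling of the Whitehead link exterior. The argument treats all distances at once. The theorem then follows from the known list of exceptional surgeries on that link.
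\end{abstract}

\maketitle

\section{Introduction}

By a \emph{hyperbolic knot manifold} we mean a compact, connected, orientable $3$-manifold $M$, bounded by a torus, with a complete hyperbolic metric of finite volume on its interior. Write $M(\alpha)$ for the Dehn filling along a slope $\alpha$, and $\Delta(\alpha,\beta)$ for the distance between two slopes. This paper concerns one case of the following conjecture \cite[Conjecture 3.4]{Go}.

\begin{conj}[Gordon]
The figure eight knot exterior is the only hyperbolic knot manifold having a Seifert filling slope and a toroidal filling slope at distance greater than $5$.
\end{conj}

Boyer, Gordon and Zhang have established many cases in \cite{BGZ1,BGZ2,BGZ3}. Our purpose is to give a simpler proof of the main theorem of \cite{BGZ2}.

Let $\Wh$ be the Whitehead link exterior, with meridian-longitude coordinates on both boundary tori. Filling one or both of them gives $\Wh(\delta)$ or $\Wh(\delta,\alpha)$. As in \cite{BGZ2}, the handedness is chosen so that $\Wh(1)$ is the figure eight knot exterior. Homeomorphisms are allowed to reverse orientation.

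\begin{thm}[Boyer--Gordon--Zhang]\label{main}
Let $F$ be an essential once-punctured torus, with boundary slope $\beta$, in a hyperbolic knot manifold $M$. If $M(\alpha)$ is Seifert fibred, then $\Delta(\alpha,\beta)\le 5$. If in addition $\Delta(\alpha,\beta)\ge 4$, then $F$ is not a fibre, $\pi_1(M(\alpha))$ is finite, and one of the following holds.
\begin{enumerate}
\item $\Delta(\alpha,\beta)=4$ and $(M;\alpha,\beta)\cong(\Wh(-2+\frac1n);-4,0)$ for an integer $n$ with $|n|>1$. Here $M(\alpha)$ is a prism manifold with base orbifold $S^2(2,2,|2n+1|)$.
\item $\Delta(\alpha,\beta)=5$ and $(M;\alpha,\beta)\cong(\Wh(-\frac32);-5,0)$. Here $M(\alpha)$ has base orbifold $S^2(2,3,3)$.
\end{enumerate}
\end{thm}

For small Seifert $M(\alpha)$ this is \cite[Theorem 1.3]{BGZ2}. The slopes in (1) are written there as $\frac{-2n\pm1}{n}$, and replacing $n$ by $-n$ accounts for the second sign. Toroidal Seifert fillings are dealt with separately in \cite[Theorem 1.2]{BGZ2}. The lens space case is due to Baker \cite{Ba}. All the triples in (1) and (2) occur; see Theorem \ref{MP}.

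The proof in \cite{BGZ2} starts from the bound $\Delta(\alpha,\beta)\le 8$ and from structural results obtained in \cite{BGZ1} by characteristic submanifold theory. It builds an involution of $M$, applies the orbifold theorem to its extension over $M(\alpha)$, and is left with six problems, which are solved one at a time using tangles and labelled intersection graphs. We replace these steps by a direct proof of one statement.

\begin{thm}\label{reduction}
Let $M,F,\alpha,\beta$ be as in Theorem \ref{main}, with $M(\alpha)$ Seifert fibred and $\Delta(\alpha,\beta)\ge 4$. Then there is a homeomorphism $M\to\Wh(\delta)$, for some slope $\delta$, which takes $\beta$ to $0$. If $F$ is a fibre, $\delta$ can be taken to be an integer.
\end{thm}

Theorem \ref{main} follows by looking up the Seifert surgeries on the Whitehead link in the tables of Martelli and Petronio \cite{MP}. These tables, whose verification involves SnapPea, are also an input to the original proof \cite[\S\S 2, 6]{BGZ2}. They play no part in the proof of Theorem \ref{reduction}. That proof uses classical $3$-manifold topology and, when $F$ is a fibre, the description of genus two Heegaard splittings of Seifert manifolds. No result of \cite{BGZ1,BGZ2,BGZ3,Ba} is used.

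The idea is as follows. Put $p=\Delta(\alpha,\beta)$. In a $p$-fold cyclic cover $Y$ of $M(\alpha)$, the lifts $F_0,\dots,F_{p-1}$ of $F$ become Seifert surfaces for a single knot, so any two of them form a closed surface of genus two. If $F$ is not a fibre we use $F_0\cup F_2$, which has to compress because $Y$ is Seifert fibred. If $F$ is a fibre we use $F_0\cup F_1$, which is a Heegaard surface. In both cases we find that $M$ comes from a once-punctured torus bundle by surgery on a curve in a fibre which meets its image under the monodromy once. The exterior of such a curve is always $\Wh$.

Several ingredients have earlier sources. Joining two lifts of a non-fibre surface in a cyclic cover is the method of Freedman and Freedman \cite{FF} and of Cooper and Long \cite{CL}. The cover $Y$, and genus two surfaces in it, are used for two subcases in \cite[\S\S 7, 10]{BGZ2}, and a counterpart of Lemma \ref{structure} is derived from \cite{BGZ1} in \cite[\S 5.3]{BGZ2}. The cut-and-paste arguments of \S\ref{nonfibre} are close to those which Tsutsumi \cite{Ts} and Valdez-S\'anchez \cite{VS} use to count disjoint genus one Seifert surfaces. Lemma \ref{curve} refines Hempel's proof that splittings of Seifert manifolds have distance at most two \cite{He}. Lemma \ref{sweep} is a sweep-out argument in the style of \cite{BS}, and a coarser statement for general $I$-bundles appears in \cite{MaS}. Lemma \ref{farey} also follows from the invariant geodesics of \cite{BKKS}. We prove all of these lemmas in full.

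In \S\ref{background} we state the results to be quoted and construct $Y$. The two cases occupy \S\ref{nonfibre} and \S\ref{fibre}. In \S\ref{conclusion} we recognise the Whitehead link and deduce both theorems.

\section{Background for the proof of Theorem \ref{main}}\label{background}

\subsection{Quoted results}
A Heegaard surface is \emph{strongly irreducible} if the boundary of every essential disk on one side meets the boundary of every essential disk on the other.

\begin{prop}\label{heegaard}
Let $\Sigma$ be a strongly irreducible genus two Heegaard surface in a closed orientable Seifert manifold $Y$. Then one of the following holds, for some Seifert structure on $Y$.
\begin{enumerate}
\item Some incompressible torus in $Y$ meets both handlebodies in essential annuli.
\item {\rm($\Sigma$ is vertical.)} One handlebody is $N(f_1)\cup N(\eta)\cup N(f_2)$, where $N(f_1)$ and $N(f_2)$ are fibred neighbourhoods of two exceptional fibres, and $\eta$ is a spanning arc of a vertical annulus $A$ joining $\partial N(f_1)$ to $\partial N(f_2)$.
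\item {\rm($\Sigma$ is horizontal.)} A Seifert fibre $K'\subset\Sigma$ divides $\Sigma$ into two once-punctured tori, and each handlebody is a product region between them.
\end{enumerate}
\end{prop}

\begin{proof}
If $Y$ contains an incompressible torus, (1) is \cite[Lemma 3.6]{He}. Suppose it does not. The splitting is irreducible, so $Y$ is irreducible \cite{Hak} and is neither $S^3$ \cite{Wa} nor a lens space \cite{BO}. Hence $Y$ fibres over $S^2$ with three exceptional fibres, and $\Sigma$ is vertical or horizontal by \cite[Theorem 0.1]{MoS}. See also \cite[\S 3]{RS} for the genus two case.
\end{proof}

The next result is needed only in the last paragraph of the paper.

\begin{thm}[Martelli--Petronio]\label{MP}
Let $\mathcal E=\{\infty,0,-1,-2,-3,-4\}$. Then $\Wh(\delta)$ is hyperbolic if and only if $\delta\notin\mathcal E$. Suppose that $\delta\notin\mathcal E$.
\begin{enumerate}
\item $\Wh(\delta,-4)$ is Seifert fibred if and only if $\delta=-2+\frac1n$ for an integer $n$ with $|n|>1$. It then has base orbifold $S^2(2,2,|2n+1|)$.
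\item For $\alpha\notin\mathcal E$, $\Wh(\delta,\alpha)$ is Seifert fibred if and only if $(\delta,\alpha)$ is, up to order, $(1,1)$, $(1,2)$, $(1,3)$ or $(-\frac32,-5)$. The last pair gives base orbifold $S^2(2,3,3)$.
\end{enumerate}
\end{thm}

This is contained in \cite[Theorems 1.2 and 1.3, Remark 1.4]{MP}, where $\Wh(\delta,\alpha)$ appears as the filling $N(1,\delta+1,\alpha+1)$ of the $3$-chain link exterior. Part (1) is read from the block $p/q=-3$ of Table 2. For part (2), Tables 3 and 4 give eight non-hyperbolic pairs. The four not listed above, namely $(1,4)$, $(2,2)$, $(-\frac43,-5)$ and $(-\frac52,-\frac72)$, yield graph manifolds which are not Seifert fibred.

\subsection{Assumptions}\label{assumptions}
Until the end of \S\ref{fibre}, $M$ is a hyperbolic knot manifold, $F\subset M$ is an essential once-punctured torus of slope $\beta$, the filling $M(\alpha)$ is Seifert fibred, and
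$$p=\Delta(\alpha,\beta)\ge 4.$$
For an orientation-preserving homeomorphism $\phi$ of $F$, let
$$M_\phi=F\times[0,1]\,/\,(x,1)\sim(\phi(x),0).$$
Geometric intersection numbers of curves are denoted by $i(\cdot,\cdot)$. The goal of \S\ref{nonfibre} and \S\ref{fibre} is the following.

\begin{prop}\label{goal}
Under these assumptions there are a homeomorphism $\phi$ and a non-separating simple closed curve $c\subset F$ with $i(c,\phi(c))=1$ such that $(M,F)$ is obtained from $(M_\phi,F\times\{0\})$ by Dehn surgery on $c\times\{\frac12\}$. If $F$ is a fibre, the surgery is the trivial one.
\end{prop}

\subsection{A cyclic cover of $M(\alpha)$}\label{cover}
Since $\partial F$ is connected, intersection number with $F$ defines a homomorphism $\pi_1(M)\to\Z$ which is surjective on $\pi_1(\partial M)$. Let $F_j$, $j\in\Z$, be the successive lifts of $F$ to the associated infinite cyclic cover, and let $H_j$ be the region between $F_{j-1}$ and $F_j$. Each $H_j$ is a copy of $M$ cut along $F$, so it is irreducible and $\pi_1$-injective in $M$. Its fundamental group contains no $\Z^2$, because every $\Z^2$ in $\pi_1(M)$ is conjugate to a finite index subgroup of $\pi_1(\partial M)$ and so has non-zero image in $\Z$. Set
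$$W_k=H_1\cup\dots\cup H_k,\qquad\text{so that}\qquad \partial W_k=F_0\cup(\partial F\times[0,k])\cup F_k .$$
The arcs $\{x\}\times[0,k]$, $x\in\partial F$, will be called \emph{vertical}.

The slope $\alpha$ has intersection number $\pm p$ with $F$. The $p$-fold cyclic cover of $M$ therefore extends to an unbranched cover $Y\to M(\alpha)$, and the Seifert structure lifts to $Y$. The core of the filling torus is covered by a single knot $K$, and $Y\setminus K$ is hyperbolic. A meridian of $K$ is a lift of $\alpha$, and meets each of $\partial F_0,\dots,\partial F_{p-1}$ once. So we can extend $F_0,\dots,F_{p-1}$ radially across the filling torus to once-punctured tori with common boundary $K$ and disjoint interiors. We keep the names $F_j$ and $H_j$ for these surfaces and the regions between them. The deck group permutes each family cyclically. For $0<k<p$, the closed genus two surface $F_0\cup F_k$ divides $Y$ into a copy of $W_k$ and a copy of $W_{p-k}$.

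\section{The case that $F$ is not a fibre}\label{nonfibre}

In this section we prove Proposition \ref{goal} assuming that $F$ is not a fibre.

\begin{lemma}\label{compress}
For some $k\ge2$, $\partial W_k$ is compressible in $W_k$.
\end{lemma}

\begin{proof}
Suppose not. As $p-2\ge2$, the surface $\Sigma=F_0\cup F_2$ is then incompressible in $Y$. In particular $Y$ is not $S^1\times S^2$ or $P^3\#P^3$, so it is irreducible, and $\Sigma$ is isotopic to a horizontal surface \cite[\S 1.2]{Hat}. Since $\Sigma$ is connected and separating, the Seifert fibres make $W_2$ a twisted $I$-bundle.

Let $w:\pi_1(Y)\to\Z/2$ record whether a loop reverses the orientation of the Seifert fibres. Then $\pi_1(\Sigma)$ has index two in $\pi_1(W_2)$ and is the kernel of $w$ on this group. (If $M(\alpha)$ is small Seifert then $w=0$, and we are done.) Now $w$ is invariant under the deck group. It vanishes on $F_0$, hence on $F_1$ and $F_2$. It is non-zero on one of $H_1,H_2$, hence on both. Applying $w$ to each factor gives an epimorphism
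$$\pi_1(W_2)=\pi_1(H_1)*_{\pi_1(F_1)}\pi_1(H_2)\longrightarrow\Z/2*\Z/2$$
which kills $\pi_1(\Sigma)$. So $\pi_1(\Sigma)$ has infinite index in $\pi_1(W_2)$, a contradiction.
\end{proof}

A \emph{product disk} in $H_j$ is a properly embedded disk whose boundary consists of an essential arc in $F_{j-1}$, an essential arc in $F_j$, and two vertical arcs.

\begin{lemma}\label{productdisk}
$\partial W_2$ is compressible in $W_2$, and $H_1$ contains a product disk.
\end{lemma}

\begin{proof}
Take $k$ as in Lemma \ref{compress}. Choose a compressing disk $D$ for $\partial W_k$ which meets $\partial F\times[0,k]$ in vertical arcs, as few as possible. There is at least one, since $F_0$ and $F_k$ are incompressible. By the incompressibility of the other $F_j$, we may assume that $D\cap F_j$ contains no circles. Thus $D\cap F_j$ is a non-empty family of arcs for $0\le j\le k$.

Each of these arcs is essential in $F_j$. For otherwise take an inessential one which is outermost in $F_j$. If $j$ is $0$ or $k$, pushing it across $\partial F\times[0,k]$ removes two vertical arcs. If $0<j<k$, boundary-compress $D$ along the disk which the arc cuts off from $F_j$. After an isotopy the two resulting disks have, in total, two fewer vertical arcs than $D$, and one of them is a compressing disk. Either way minimality is contradicted.

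Let $D'$ be a component of $D\cap W_2$. Its boundary meets both $F_0$ and $F_2$, and does so in essential arcs. By the bigon criterion it is essential in $\partial W_2$, so $D'$ compresses $\partial W_2$. An arc of $D'\cap F_1$ which is outermost in $D'$ cuts off a product disk in $H_1$ or in its translate $H_2$.
\end{proof}

Let $E\subset H_1$ be a product disk. A regular neighbourhood of $E\cup(\partial F\times[0,1])$ in $H_1$ has the form $P\times[0,1]$, where $P$ is a pair of pants. Let $V$ be the closure of its complement in $H_1$. Then $\partial V$ is a torus made of four annuli: $A_0=V\cap F_0$, $A_1=V\cap F_1$, and the two components of $V\cap(P\times[0,1])$. Identify $F$ with $F_0$ and let $c$ be the core of $A_0$.

\begin{lemma}\label{structure}
$V$ is a solid torus around which $A_0$ and $A_1$ wind $a\ge2$ times. For some $\phi$, the pair $(M,F)$ is obtained from $(M_\phi,F\times\{0\})$ by Dehn surgery on $c\times\{\frac12\}$.
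\end{lemma}

\begin{proof}
The four annuli are $\pi_1$-injective in $M$, so $V$ is irreducible and $\pi_1(V)$ injects into $\pi_1(H_1)$. As the latter contains no $\Z^2$, the torus $\partial V$ compresses and $V$ is a solid torus. The winding number $a$ is non-zero because $c$ is non-trivial in $\pi_1(M)$. If $a=1$, the product structure on $P\times[0,1]$ extends over $V$, and $F$ is a fibre. Hence $a\ge2$.

Replace $V$ by the solid torus $A_0\times[0,1]$, matching up the four annuli. This is a Dehn surgery on the core of $V$. It turns $H_1$ into $F\times[0,1]$ and $M$ into some $M_\phi$, and its dual knot is $c\times\{\frac12\}$.
\end{proof}

The next lemma completes the proof of Proposition \ref{goal} in the present case.

\begin{lemma}\label{once}
$i(c,\phi(c))=1$.
\end{lemma}

\begin{proof}
Put $d=i(c,\phi(c))$, and identify $F_1$ with $F$ by the deck transformation. The translate $V'\subset H_2$ of $V$ meets $F_1$ in an annulus with core $c$, while $V$ meets $F_1$ in the annulus $A_1$, whose core is $c'=\phi(c)$.

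If $d=0$ we can make these two annuli coincide. Then $M$ is the union, along tori, of a $P$-bundle over the circle and the manifold obtained from $V$ by gluing $A_1$ to $A_0$. Both pieces are Seifert fibred, which is impossible as $M$ is hyperbolic.

Suppose that $d\ge2$. Cutting $H_2$ along its product disk gives a solid torus, so $H_2$ is a genus two handlebody. It deformation retracts to $F_1\cup V'$, so
$$\pi_1(H_2)=\langle\,\pi_1(F_1),u\mid u^a=c\,\rangle .$$
Killing $c'$ in $\pi_1(F_1)$ leaves an infinite cyclic group $\langle z\rangle$ in which $c=z^d$. Therefore
$$\pi_1(H_2)/\langle\!\langle c'\rangle\!\rangle=\langle\, z,u\mid u^a=z^d\,\rangle .$$
Since $a,d\ge2$, this group is non-abelian and has non-trivial centre. It is thus not a free product of two cyclic groups, and so $c'$ is not conjugate to a power of a basis element of the free group $\pi_1(H_2)$. Now a curve which crosses an essential disk of $H_2$ once represents a basis element. A curve which misses an essential disk lies in a complementary solid torus, and represents a power of a basis element. Hence \emph{every essential disk in $H_2$ meets $c'$ at least twice.} The same holds in $V$, because $a\ge2$.

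Removing $P\times[0,1]$ from $W_2$ amounts to removing a collar on part of the boundary, so $W_2\cong V\cup_{A_1}H_2$. By Lemma \ref{productdisk} the boundary of $V\cup_{A_1}H_2$ has a compressing disk $D$. Choose it to meet the incompressible annulus $A_1$ minimally, so that $D\cap A_1$ consists of spanning arcs of $A_1$. If there are none, $D$ is an essential disk in $V$ or $H_2$ which misses $c'$. Otherwise an outermost arc in $D$ cuts off a disk in $V$ or $H_2$ which crosses $c'$ exactly once, and so is essential. Both possibilities have just been excluded.
\end{proof}

\section{The case that $F$ is a fibre}\label{fibre}

Now suppose that $M=M_\phi$ with fibre $F$. We have to find a curve $c$ with $i(c,\phi(c))=1$.

Here $\Sigma=F_0\cup F_1$ is a genus two Heegaard surface of $Y$ containing $K$. Its handlebodies are $F\times[0,1]$ and $F\times[1,p]$, with their vertical boundaries collapsed onto $K$ and with $(x,p)$ identified with $(\phi^p(x),0)$. As $F_0$ and $F_1$ are incompressible in both handlebodies, every essential disk $D$ in either of them has $i(\partial D,K)>0$.

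\begin{lemma}\label{curve}
There are essential disks $D$ and $D'$ on opposite sides of $\Sigma$, and a simple closed curve $\gamma\subset\Sigma$ disjoint from both, such that $i(\gamma,K)>0$.
\end{lemma}

\begin{proof}
If $\Sigma$ is not strongly irreducible, take $D$ and $D'$ disjoint and $\gamma$ parallel to $\partial D$. Otherwise we are in one of the three cases of Proposition \ref{heegaard}.

(1) Let $T$ be the torus. It cannot be isotoped off $K$, since an incompressible torus in $Y\setminus K$ is peripheral and so compresses in $Y$. Hence some component $\gamma$ of $T\cap\Sigma$ has $i(\gamma,K)>0$. In each handlebody $\gamma$ is a boundary component of an essential annulus. Boundary-compressing that annulus gives an essential disk which can be pushed off it.

(2) Let $U=N(f_1)\cup N(\eta)\cup N(f_2)$, so that $\pi_1(U)$ is free on $f_1$ and $f_2$. Let $a_1,a_2\ge2$ be the orders of these fibres. Take $D$ to be the cocore of $N(\eta)$, and $D'$ to be the part of $A$ outside $U$. The disk $D'$ is essential because its boundary represents $f_1^{a_1}f_2^{\pm a_2}\ne1$ in $\pi_1(U)$. A regular fibre $\gamma\subset\partial N(f_1)$ disjoint from $A\cup N(\eta)$ misses both disks. It represents the proper power $f_1^{a_1}$ in $\pi_1(U)\cong\pi_1(F)$. An essential simple closed curve in $F$ is never a proper power, so $\gamma$ cannot be isotoped into $F_0$ or $F_1$. That is, $i(\gamma,K)>0$.

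(3) Let $F'$ be one of the once-punctured tori bounded by $K'$, and take two simple closed curves in $F'$ which cross once. If $K$ could be isotoped off both, it could be isotoped into $\Sigma\setminus F'$. Being essential and separating, it would then be parallel to $K'$. This is impossible, because $Y\setminus K$ is hyperbolic and $Y\setminus K'$ is Seifert fibred. So one of the two curves, $\gamma$ say, has $i(\gamma,K)>0$. Choose an essential arc $e\subset F'$ disjoint from $\gamma$, and let $D$ and $D'$ be the disks $e\times I$ in the two product regions.
\end{proof}

Let $\mathcal F$ be the graph whose vertices are the isotopy classes of essential arcs in $F$, two being adjacent if they have disjoint representatives. Write $d_{\mathcal F}$ for its path metric. Each essential arc misses a unique non-separating simple closed curve, up to isotopy, and two arcs are adjacent exactly when their curves have intersection number one. Thus $\mathcal F$ is the Farey graph.

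\begin{lemma}\label{sweep}
Let $D\subset F\times[0,1]$ be a properly embedded disk whose boundary consists of a non-empty family of vertical arcs together with essential arcs in $F\times\{0,1\}$. Then there are arcs $x_0$ of $D\cap(F\times\{0\})$ and $x_1$ of $D\cap(F\times\{1\})$ with $d_{\mathcal F}(x_0,x_1)\le1$.
\end{lemma}

\begin{proof}
Isotope $D$, fixing its boundary, so that it is vertical near $\partial D$ and the height function on its interior is Morse with distinct critical values. Regard each level set $D_t=D\cap(F\times\{t\})$ as a subset of $F$. Call a regular value $t\in(0,1)$ \emph{low} if some arc of $D_t$ is isotopic to an arc of $D_0$, and \emph{high} if some arc of $D_t$ is isotopic to an arc of $D_1$.

Every regular value is low or high. Indeed, an arc of $D_t$ which is outermost in $D$ (ignoring circles) cuts off a subdisk, the rest of whose boundary consists of two vertical segments and one arc of $D_0$ or $D_1$. Projecting the subdisk to $F$ shows that the two arcs are homotopic relative to their endpoints, and hence isotopic.

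Values near $0$ are low and values near $1$ are high. If some value is both, we are done. If not, there is a critical value $t$ such that $t-\epsilon$ is low and $t+\epsilon$ is high. Push $D_t$ off itself in $F$ to the two sides given by a transverse orientation of $D$. Up to isotopy and trivial circles, the two results are $D_{t-\epsilon}$ and $D_{t+\epsilon}$. They are disjoint, and the lemma follows.
\end{proof}

\begin{lemma}\label{six}
There is a vertex $g$ of $\mathcal F$ with $d_{\mathcal F}(g,\phi^p(g))\le6$.
\end{lemma}

\begin{proof}
Take $D,D',\gamma$ from Lemma \ref{curve}, named so that $D\subset F\times[0,1]$ and $D'\subset F\times[1,p]$. Put $\partial D$, $\partial D'$, $\gamma$ and $K$ in pairwise minimal position on $\Sigma$. Each of the first three curves then meets both $F_0$ and $F_1$, and does so in essential arcs. Lemma \ref{sweep} gives arcs $x_0,x_1$ of $\partial D$ at heights $0,1$ and arcs $y_1,y_p$ of $\partial D'$ at heights $1,p$, with $d_{\mathcal F}(x_0,x_1)\le1$ and $d_{\mathcal F}(y_1,y_p)\le1$. Let $g'$ and $g$ be arcs of $\gamma$ at heights $1$ and $p$. Then $\phi^p(g)$ is an arc of $\gamma$ at height $0$. Since $\gamma$ misses both disks, consecutive terms of
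$$\phi^p(g),\ x_0,\ x_1,\ g',\ y_1,\ y_p,\ g$$
are at distance at most one.
\end{proof}

Since $p\ge4$, we have $6<2p$. The next lemma therefore completes the proof of Proposition \ref{goal}.

\begin{lemma}\label{farey}
If $d_{\mathcal F}(g,\phi^p(g))<2p$ for some vertex $g$, then $i(c,\phi(c))=1$ for some simple closed curve $c\subset F$.
\end{lemma}

\begin{proof}
Draw $\mathcal F$ in the closed disk $\mathbb H^2\cup\partial\mathbb H^2$ in the usual way. Its edges do not cross. As $M$ is hyperbolic, $\phi$ acts as a hyperbolic isometry whose two fixed points are not vertices. Delete these points and divide by $\langle\phi\rangle$. The result is an annulus in which $\mathcal F/\langle\phi\rangle$ is drawn without crossings.

A shortest path from $g$ to $\phi^p(g)$ projects to a closed edge path, of length less than $2p$, which winds $p$ times around the annulus. Split it at repeated vertices into closed paths without repeated vertices. Each of these is a simple closed curve or an edge followed by its reverse, and so has winding number $0$ or $\pm1$. At least $p$ of them have winding number $\pm1$, so one of those has length one. It lifts to an edge joining some vertex $v$ to $\phi(v)$. Let $c$ be the curve corresponding to $v$.
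\end{proof}

\section{Proof of Theorems \ref{reduction} and \ref{main}}\label{conclusion}

\begin{lemma}\label{whitehead}
Suppose that $i(c,\phi(c))=1$. Let $Q$ be the exterior of $c\times\{\frac12\}$ in $M_\phi$, and let $\sigma$ be the slope which $F\times\{\frac12\}$ cuts out on the new boundary torus. There is a homeomorphism $Q\to\Wh$ taking the slope of $\partial F$ to $0$ and $\sigma$ to $\infty$.
\end{lemma}

\begin{proof}
We first show that $Q$, with its two slopes, does not depend on $(\phi,c)$. In a basis of $H_1(F)$ whose first element is $c$, the matrix of $\phi$ in $SL_2(\Z)$ has lower left entry $\pm1$. Composing $\phi$ on either side with a Dehn twist about $c$ changes neither $Q$ nor the two slopes, since the twist can be performed in the annulus which was deleted from $F\times\{\frac12\}$. These row and column operations reduce the matrix to $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The two signs are conjugate by a reflection of $F$ preserving $c$, so they give the same result.

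It is now enough to examine one example. The fibre of the trefoil is a plumbing of two Hopf bands $B$ and $B'$, and its monodromy $\phi$ is the product of the Dehn twists about their cores. The core $c$ of $B$ thus satisfies $i(c,\phi(c))=1$. Push $c$ to a nearby fibre, on the side of the plumbing sphere which contains $B$. As $B$ is a Hopf band, this curve is isotopic in the complement of $B\cup B'$ to a small circle around the band $B$, and $\sigma$ is the framing $\pm1$. The Rolfsen twist which changes $\sigma$ to $\infty$ either removes the full twist from $B$ or doubles it, and so turns the trefoil into the unknot or into $5_2$. Surgery along $\sigma$ compresses the nearby fibre to a disk, so the first alternative holds. The link now consists of the boundary of a flat annulus plumbed with a Hopf band, together with a circle around the flat band. This is the Whitehead link or its mirror image. The curve $\partial F$ bounds a surface in its exterior, so it has slope $0$.
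\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Proposition \ref{goal} and Lemma \ref{whitehead}, $M\cong\Wh(\delta)$ with $\beta$ corresponding to $0$. If $F$ is a fibre, $\delta$ is the meridian of $c\times\{\frac12\}$ in $M_\phi$. This slope has distance one from $\sigma=\infty$, so it is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Delta(\alpha,\beta)\ge4$. By Theorem \ref{reduction} we can take $M=\Wh(\delta)$ and $\beta=0$, so that $\Delta(\alpha,\beta)$ is the absolute value of the numerator of $\alpha$. Now apply Theorem \ref{MP}. Since $M$ is hyperbolic, $\delta\notin\mathcal E$. If $\alpha\in\mathcal E$ then $\alpha=-4$, and we obtain conclusion (1). If $\alpha\notin\mathcal E$ then $(\delta,\alpha)=(-\frac32,-5)$, and we obtain conclusion (2). In particular $\Delta(\alpha,\beta)\le5$. In neither case is $\delta$ an integer, so $F$ is not a fibre. Finally, the Whitehead link has linking number zero and $\delta,\alpha\neq0$, so $H_1(M(\alpha))$ is finite. As the base orbifold is spherical, $\pi_1(M(\alpha))$ is finite as well.
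\end{proof}

\end{document}
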